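\documentclass[reqno,12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcP}{\mathcal P}
\newcommand{\AP}{(\mcA,\mcP)}
\newcommand{\ATop}{\mathsf{Top}_{\mcA}}
\newcommand{\APTop}{\mathsf{Top}_{\mcA,\mcP}}
\newcommand{\red}{\mathrm r}
\newcommand{\can}{\mathrm{can}}
\newcommand{\bphi}{\bar\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Pts}{Pts}
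\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator*{\colim}{colim}

\title{A short construction of the spectrum\\ associated with a set of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jurka, Perutka and
Vok\v{r}\'inek on the existence and description of spectra for cone
injectivity classes. The spectrum is given the finest topology that its
universal property allows, and its structure presheaf comes from factoring one
map on each open set. Existence then requires neither the adjoint functor
theorem nor a basis of the topology. The proof also removes the assumption that
stalks detect isomorphisms of sheaves.
\end{abstract}

\tableofcontents

\section{Introduction}

The spectrum of a commutative ring is usually introduced by a recipe involving
prime ideals, basic open sets and fractions. The recipe is justified
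afterwards by a universal property: $\Spec$ is right adjoint to the global
sections of locally ringed spaces. More generally, the inclusion of locally
ringed spaces into ringed spaces has a right adjoint. This goes back to
Chevalley and Hakim \cite{Hakim}; see also \cite{Gillam}.

Rings play little role in this statement. Cole \cite{Cole} and Coste
\cite{Coste} developed a general theory of spectra in the language of toposes,
and Diers \cite{Diers} developed one for topological spaces. Jurka, Perutka and
Vok\v{r}\'inek \cite{JPV} formulated a version in which rings are replaced by
the objects of a category $\mcA$, and local rings by the objects injective with
respect to a set of cones. Their main theorem produces the right adjoint and
describes its values on one-point spaces.

For topological spaces, the proofs we know are of two kinds. Those of Osmond
\cite{Osmond} and Aratake \cite{Aratake} first build the spectrum of a single
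object from a basis of open sets. They then assemble the spectra of the stalks
of a sheaf into a larger space, with a basis and a sheaf of its own, and verify
the universal property. The proof in \cite{JPV} constructs colimits of
generalized locally ringed spaces, checks a solution set condition and applies
the adjoint functor theorem. The points, topology and sheaf of the adjoint are
identified afterwards.

We take a shorter route. The points of the spectrum are known in advance, and
so is the function on points that any test space must induce. We call a subset
open if its preimages under all these functions are open. Over an open set $W$
there is a canonical map into the product of the intended stalks at the points
of $W$. We factor it as a localization followed by an admissible map and take
the middle object as the sections over $W$. One lifting square then supplies
all maps of sheaves required by the universal property, and the same square
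shows that there are enough open sets for the stalks to be correct.
Section~\ref{sec:connection} compares this with earlier proofs and credits the
ingredients taken from them.

\section{Main results}\label{sec:main}

Throughout, $\mcA$ is a locally small, complete and cocomplete category such
that, on every topological space, $\mcA$-valued presheaves admit a
sheafification $\sh$, left adjoint to the inclusion of sheaves. Locally finitely
presentable categories are the standard examples. We fix a set of cones
\[
  C=\{(a_{ij}\colon A_i\to B_{ij})_{j\in J_i}\mid i\in I\}
\]
in which all $A_i$ and $B_{ij}$ are finitely presentable and all
\emph{components} $a_{ij}$ are epic. Empty cones are allowed.

An object $P$ is \emph{local} if each map $A_i\to P$ factors through $a_{ij}$
for some $j\in J_i$. A map is \emph{admissible} if it has the right lifting
property with respect to all components. A \emph{localization} is a
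transfinite composite of pushouts of coproducts of components; it is
\emph{finite} if the composite and the coproducts are finite. A \emph{local
form} of $R$ is a localization $R\to P$ with $P$ local. The \emph{reduction}
$\red R$ is the middle object in the factorization of $R\to\prod P$ as a
localization followed by an admissible map, where the product runs over the
isomorphism classes of local forms of $R$. Section~\ref{sec:factorization}
shows that this makes sense.

\begin{definition}
An \emph{$\mcA$-space} is a topological space $T$ with an $\mcA$-valued sheaf
$\mcO_T$. A map $\varphi\colon T\to Y$ consists of a continuous function and a
map $\varphi^\sharp\colon\mcO_Y\to\varphi_*\mcO_T$; it induces stalk maps
$\varphi_t\colon\mcO_{Y,\varphi(t)}\to\mcO_{T,t}$. This defines the category
$\ATop$. Its subcategory $\APTop$ consists of the \emph{$\AP$-spaces}, whose
stalks are local, and the maps between them whose stalk maps are admissible.
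\end{definition}

Write $R^*$ for the one-point $\mcA$-space with global sections $R$.

\begin{theorem}\label{thm:main}
The inclusion $\APTop\to\ATop$ has a right adjoint $\spec$. For $R\in\mcA$, the
space $\Spec R=\spec R^*$ is described as follows.
\begin{itemize}
\item Its points are the isomorphism classes of local forms of $R$.
\item Its topology is generated by the sets $\Pts k$, where $k\colon R\to K$ is
  a finite localization and $\Pts k$ consists of the local forms that factor
  through $k$.
\item The assignment $\Pts k\mapsto\red K$ is a well-defined presheaf on these
  sets, and the structure sheaf is the sheafification of its right Kan
  extension to all open sets.
\end{itemize}
\end{theorem}

\begin{proof}
The adjoint is constructed in Section~\ref{sec:existence} and described in
Section~\ref{sec:description}.
\end{proof}

This is \cite[Theorem~2.2]{JPV}. The most general form proved there, in Part~I,
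assumes in addition that stalks detect isomorphisms of sheaves; we do not need
this. The following result is a step of the proof in \cite{JPV}, and it is used
again later in that paper. Here it is a consequence of the theorem.

\begin{corollary}\label{cor:colimits}
The category $\APTop$ is cocomplete, and its colimits are computed in $\ATop$.
\end{corollary}

\begin{proof}
See Section~\ref{sec:colimits}.
\end{proof}

\section{Elementary properties and an example}\label{sec:elementary}

We say that $u\colon A\to R$ \emph{extends along} a component $a\colon A\to B$
if $u=va$ for some $v$. Since $a$ is epic, in a lifting problem against $a$ the
lower triangle commutes as soon as the upper one does. Therefore $f\colon R\to S$
is admissible if and only if, for all components $a$ and all $u\colon A\to R$,
\begin{equation}\label{eq:admissible}
  fu\text{ extends along }a\quad\Longleftrightarrow\quad
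  u\text{ extends along }a.
\end{equation}
It follows that admissible maps compose, that $f$ is admissible whenever $gf$
is, and that an admissible map with local codomain has local domain. Note also
that a map into a product extends if and only if each of its coordinates does.

Localizations are closed under composition. They are epic and have the left
lifting property with respect to admissible maps, because these two properties
pass from the components to coproducts, pushouts and transfinite composites.
Attaching summands one at a time shows that the finite localizations are the
finite composites of pushouts of components. We will often use that if $R\to K$
is epic, there is at most one map under $R$ from $K$ to a given object. In
particular, two epimorphisms out of $R$ that factor through each other are
isomorphic, via these factorizations.

We need two formal facts about presheaves. The stalk functor
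$F\mapsto F_x=\colim_{W\ni x}F(W)$ is left adjoint to the skyscraper functor,
whose values are sheaves. Hence $F_x\to(\sh F)_x$ is an isomorphism. Next, for
a continuous $\pi\colon X\to Y$, the functor $\pi_*$ on presheaves has the left
adjoint
\[
  (\pi^{-1}E)(W)=\colim_{U\supseteq\pi(W)}E(U).
\]
We have $(\pi^{-1}E)_x=E_{\pi(x)}$, since $\pi_*$ takes a skyscraper at $x$ to
the corresponding skyscraper at $\pi(x)$.

\begin{example}
In commutative rings, take the cone formed by the localizations of
$\mathbb Z[x,y]/(x+y-1)$ at $x$ and at $y$, and the empty cone on the zero ring.
Extending along a component means that a given element is a unit. Thus the
local objects are the local rings, the admissible maps are those that reflect
units, and the local forms are the maps $R\to R_{\mathfrak p}$. The presheaf
constructed below assigns to an open $W\subseteq\Spec R$ the ring obtained from
$R$ by inverting the elements that lie in no prime of $W$.
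\end{example}

\section{The factorization system}\label{sec:factorization}

\begin{lemma}\label{lem:factorization}
Every map $f\colon R\to S$ factors as a localization $R\to L$ followed by an
admissible map $L\to S$, uniquely up to isomorphism. The object $L$ is the
directed colimit of the finite localizations of $R$ through which $f$ factors.
\end{lemma}

\begin{proof}
Uniqueness follows from the lifting property. A finite localization of $R$ is
specified by finitely many components and attaching maps, so up to isomorphism
there is only a set of them. Those $R\to K$ through which $f$ factors form a
poset, which is directed because it contains the identity and is closed under
pushouts. Let $L$ be their colimit and $g\colon L\to S$ the induced map.

As the maps $R\to K$ are epic, $L$ is also their wide pushout. Well-ordering
them and attaching their cells in turn exhibits $R\to L$ as a localization.

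Suppose that $u\colon A\to L$ is such that $gu$ extends along a component $a$.
By finite presentability, $u$ comes from a map $u'\colon A\to K$ into some stage
of the colimit. Let $K\to K'$ be the pushout of $a$ along $u'$. Then $R\to K'$ is
a finite localization, and $f$ factors through it because $gu$ extends. So $K'$
is another stage, and $u$ extends along $a$. Hence $g$ is admissible.
\end{proof}

\begin{corollary}\label{cor:approximation}
Every localization of $R$ is the directed colimit of the finite localizations
through which it factors. In particular, the localizations of $R$ form a set up
to isomorphism.
\end{corollary}

\begin{proof}
If $f$ is a localization, uniqueness shows that $L\to S$ is invertible. Thus $f$
is determined by a subset of the set of finite localizations.
\end{proof}

\section{Proof of the existence of the adjoint}\label{sec:existence}

Fix a topological space $Y$ with a presheaf $\mcO_Y$. The sheaf condition on
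$\mcO_Y$ will not be used, and dropping it is convenient in
Section~\ref{sec:description}. A \emph{test} is a map $\varphi\colon T\to Y$,
defined as for $\mcA$-spaces, whose domain is an $\AP$-space. We must construct
a test $\varepsilon\colon X\to Y$ through which every test factors by a unique
map of $\APTop$.

\subsection{Extensions in a sheaf}

\begin{lemma}\label{lem:sheaf}
Let $\mcO$ be a sheaf on a space $T$ and let $V\subseteq T$ be open.
\begin{enumerate}
\item For a component $a\colon A\to B$ and a map $u\colon A\to\mcO(V)$, the set
  of $t\in V$ at which the germ $u_t\colon A\to\mcO_t$ extends along $a$ is open.
\item The map $\mcO(V)\to\prod_{t\in V}\mcO_t$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u_t$ extends. As $B$ is finitely presentable, the extension comes
from a map $v\colon B\to\mcO(V')$ with $t\in V'\subseteq V$. As $A$ is finitely
presentable, we can shrink $V'$ so that $va=u|_{V'}$. This proves the first
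claim. If all germs of $u$ extend, such sets $V'$ cover $V$. The maps $v$ agree
on overlaps because $a$ is epic, so they glue to an extension of $u$.
\end{proof}

\subsection{Points and topology}

Let $X$ be the set of pairs $x=(y,p_x)$, where $y\in Y$ and
$p_x\colon\mcO_{Y,y}\to P_x$ is a local form, one from each isomorphism class.
Put $\pi(x)=y$.

Given a test $\varphi\colon T\to Y$ and $t\in T$, factor the stalk map
$\varphi_t$ by Lemma~\ref{lem:factorization}. The middle object is local, as it
has an admissible map to $\mcO_{T,t}$. So there is a unique point $\bphi(t)\in X$
over $\varphi(t)$ such that
\begin{equation}\label{eq:classify}
  \varphi_t=\alpha_t\circ p_{\bphi(t)}
  \quad\text{with}\quad
  \alpha_t\colon P_{\bphi(t)}\to\mcO_{T,t}\text{ admissible}.
\end{equation}

\begin{definition}
A subset $W\subseteq X$ is \emph{open} if $\bphi^{-1}(W)$ is open for every test
$\varphi$.
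\end{definition}

This is a condition on subsets of the set $X$, so it does not matter that the
tests form a proper class. It defines a topology for which every $\bphi$ is
continuous. The function $\pi$ is continuous too, since $\pi\bphi=\varphi$.

\subsection{The structure presheaf}

Put $G=\pi^{-1}\mcO_Y$, so that $G_x=\mcO_{Y,\pi(x)}$. For an open set $W$, the
maps $G(W)\to G_x\xrightarrow{p_x}P_x$ give a map into $\prod_{x\in W}P_x$. We
define $F(W)$ by factoring it as a localization followed by an admissible map:
\begin{equation}\label{eq:F}
  G(W)\xrightarrow{\ \lambda_W\ }F(W)\xrightarrow{\ (e_x)\ }\prod_{x\in W}P_x .
\end{equation}
The outer terms are presheaves in $W$. By unique lifting, so is $F$, and both
maps in \eqref{eq:F} are natural. We also write $e_x\colon F_x\to P_x$ for the
induced map on the stalk; it satisfies $e_x\lambda_x=p_x$.

For a test $\varphi\colon T\to Y$, let $\varphi^\flat\colon G\to\bphi_*\mcO_T$ be
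the transpose of $\varphi^\sharp\colon\mcO_Y\to\pi_*\bphi_*\mcO_T$.

\begin{lemma}\label{lem:square}
There is a unique map of presheaves $\theta\colon F\to\bphi_*\mcO_T$ with
$\theta\lambda=\varphi^\flat$. Its stalk map $F_{\bphi(t)}\to\mcO_{T,t}$ is
$\alpha_t e_{\bphi(t)}$.
\end{lemma}

\begin{proof}
Let $W$ be open and $V=\bphi^{-1}(W)$. The square
\[
\xymatrix@C=5pc@R=2.5pc{
  G(W)\ar[r]^-{\varphi^\flat_W}\ar[d]_-{\lambda_W} & \mcO_T(V)\ar[d]\\
  F(W)\ar[r]_-{(\alpha_t e_{\bphi(t)})}\ar@{-->}[ru]^-{\theta_W}
    & \prod_{t\in V}\mcO_{T,t}
}
\]
commutes by \eqref{eq:classify}. Its left side is a localization and its right
side is admissible by Lemma~\ref{lem:sheaf}, so it has a diagonal $\theta_W$.
Uniqueness and naturality in $W$ hold because $\lambda_W$ is epic. The lower
triangle gives the stalk maps.
\end{proof}

\subsection{Stalks}

\begin{lemma}\label{lem:open}
For an open $W\subseteq X$, a component $a\colon A\to B$ and a map
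$u\colon A\to F(W)$, the set
\[
  W(u,a)=\{x\in W\mid e_xu\text{ extends along }a\}
\]
is open.
\end{lemma}

\begin{proof}
Let $\varphi$ be a test and $t\in\bphi^{-1}(W)$. The germ of $\theta_Wu$ at $t$ is
$\alpha_te_{\bphi(t)}u$. As $\alpha_t$ is admissible, this germ extends along $a$
if and only if $\bphi(t)\in W(u,a)$. Hence the preimage of $W(u,a)$ under $\bphi$
is open by Lemma~\ref{lem:sheaf}.
\end{proof}

\begin{lemma}\label{lem:stalk}
The map $e_x\colon F_x\to P_x$ is an isomorphism.
\end{lemma}

\begin{proof}
We first show that it is admissible. Any map $A\to F_x$ is the germ of some
$u\colon A\to F(W)$ with $x\in W$. Suppose that $e_xu$ extends along $a$. Then
$W'=W(u,a)$ is an open neighbourhood of $x$, and the composite of $u|_{W'}$ with
the admissible map $F(W')\to\prod_{x'\in W'}P_{x'}$ extends along $a$. So
$u|_{W'}$ extends, and therefore its germ at $x$ extends.

Now $p_x=e_x\lambda_x$ is a localization and $e_x$ is admissible, so lifting
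shows that $\lambda_x$ factors through $p_x$. The map $\lambda_x$ is epic, being
a colimit of the epimorphisms $\lambda_W$. Thus $\lambda_x$ and $p_x$ are
epimorphisms that factor through each other, and $e_x$ is invertible.
\end{proof}

\subsection{The universal property}

Put $\mcO_X=\sh F$. By Lemma~\ref{lem:stalk}, $X$ is an $\AP$-space with stalks
$P_x$. The function $\pi$ and the transpose of $G\to F\to\mcO_X$ define a test
$\varepsilon\colon X\to Y$ whose stalk map at $x$ is $p_x$.

\begin{proposition}\label{prop:universal}
For every test $\varphi\colon T\to Y$ there is exactly one map
$\psi\colon T\to X$ in $\APTop$ with $\varepsilon\psi=\varphi$.
\end{proposition}

\begin{proof}
If $\psi$ is such a map, then $\varphi_t=\psi_t\circ p_{\psi(t)}$ with $\psi_t$
admissible. By the uniqueness in \eqref{eq:classify}, the underlying function of
$\psi$ must be $\bphi$, which is continuous.

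Since $\bphi_*\mcO_T$ is a sheaf, a map $\mcO_X\to\bphi_*\mcO_T$ is the same as a
map $\theta\colon F\to\bphi_*\mcO_T$, and the equation $\varepsilon\psi=\varphi$
amounts to $\theta\lambda=\varphi^\flat$. By Lemma~\ref{lem:square} there is
exactly one such $\theta$. Under the identifications of Lemma~\ref{lem:stalk},
its stalk maps are the admissible maps $\alpha_t$.
\end{proof}

Thus $\spec Y=X$ defines a right adjoint to $\APTop\to\ATop$, with counit
$\varepsilon$.

\subsection{Colimits}\label{sec:colimits}

\begin{proof}[Proof of Corollary~\ref{cor:colimits}]
A small diagram $(T_n)$ in $\APTop$ has a colimit $\iota_n\colon T_n\to Z$ in
$\ATop$, namely the colimit of the underlying spaces with the sheaf
$\lim_n(\iota_n)_*\mcO_{T_n}$. The lifts $\psi_n\colon T_n\to\spec Z$ of the
$\iota_n$ form a cocone, by their uniqueness. They induce $s\colon Z\to\spec Z$ in
$\ATop$ with $s\iota_n=\psi_n$, and $\varepsilon s=1$. On stalks
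$s_zp_{s(z)}=1$ with $p_{s(z)}$ epic, so each $s_z$ is invertible. Hence $Z$ has
local stalks, and $\iota_n$ has admissible stalk maps because $\psi_n$ does.

Finally, let $\mu\colon Z\to Z'$ be such that all $\mu\iota_n$ lie in $\APTop$.
Every $z\in Z$ is of the form $\iota_n(t)$. Since $(\iota_n)_t\circ\mu_z$ is
admissible, so is $\mu_z$.
\end{proof}

\section{Proof of the explicit description}\label{sec:description}

Let $Y$ be the one-point space with the constant presheaf $R$, which takes the
value $R$ on the empty set as well. For an $\mcA$-space $T$, the object
$\mcO_T(\emptyset)$ is terminal, so maps $T\to Y$ and maps $T\to R^*$ both
correspond, naturally in $T$, to maps $R\to\mcO_T(T)$. The space $X$ constructed
from $Y$ is therefore $\Spec R$. Its points are the isomorphism classes of local
forms of $R$, as claimed. The presheaf $G$ is constant, and \eqref{eq:F} reads
\[
  R\longrightarrow F(W)\longrightarrow\prod_{x\in W}P_x .
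\]

\subsection{Distinguished open sets}

\begin{lemma}\label{lem:distinguished}
For a finite localization $k\colon R\to K$, the set $\Pts k$ is open and there
is a map $\kappa\colon K\to F(\Pts k)$ under $R$.
\end{lemma}

\begin{proof}
If $W=\Pts k$ is open, $\kappa$ exists by lifting, since $R\to\prod_{x\in W}P_x$
factors through $k$. We prove openness by induction on the number of cells,
starting from $\Pts 1_R=X$. Suppose that $W=\Pts k$ is open and that $k'$ is $k$
followed by the pushout of a component $a$ along $u\colon A\to K$. For $x\in W$,
the only map $K\to P_x$ under $R$ is $e_x\kappa$. Hence $\Pts k'=W(\kappa u,a)$,
which is open by Lemma~\ref{lem:open}.
\end{proof}

Let $\mcB$ be the collection of all the sets $\Pts k$. It contains $X$ and is
closed under binary intersections, which correspond to pushouts under $R$.

\begin{lemma}
The collection $\mcB$ is a basis of the topology of $X$.
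\end{lemma}

\begin{proof}
Let $X'$ be the set $X$ with the topology generated by $\mcB$, and let $F'$ be
the restriction of $F$ to the open sets of $X'$. Fix a point $x$. For each finite
localization $k\colon R\to K$ through which $p_x$ factors, we have a map
$K\to F(\Pts k)\to F'_x$ under $R$. These maps are compatible because each $k$ is
epic, so by Corollary~\ref{cor:approximation} they give a map $P_x\to F'_x$ under
$R$. The maps $e_x$ give one in the opposite direction. Since $R\to F'_x$ is a
colimit of epimorphisms, it is epic, and so $F'_x\cong P_x$ under $R$.

Consequently $(X',\sh F')$ is an $\AP$-space, and $R\to F'(X')\to(\sh F')(X')$
defines a test $\varphi$ with stalk maps $p_x$. For this test $\bphi$ is the
identity function. By the definition of the topology, every open set of $X$ is
open in $X'$.
\end{proof}

\subsection{The canonical presheaf}

\begin{lemma}
For a finite localization $k\colon R\to K$, we have $\red K\cong F(\Pts k)$ under
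$R$.
\end{lemma}

\begin{proof}
If $q$ is a local form of $K$, then $qk$ is a local form of $R$. Conversely,
suppose that $qk$ is a local form of $R$, and factor $q=gq'$ with $q'$ a
localization and $g$ admissible. Uniqueness of the factorization of $qk$ makes
$g$ invertible, so $q$ is a local form of $K$. As $k$ is epic, $q\mapsto qk$ is
thus a bijection from the isomorphism classes of local forms of $K$ to $\Pts k$.
Therefore
\[
  (R\to K\to\red K),\qquad \red K\to\prod_{x\in\Pts k}P_x
\]
is a localization followed by an admissible map, which is the factorization
defining $F(\Pts k)$.
\end{proof}

So $\Pts k\mapsto\red K$, with the unique maps under $R$ as restrictions, is a
well-defined presheaf on $\mcB$, namely $F|_{\mcB}$. Let $\mcO^\can$ be its right
Kan extension,
\[
  \mcO^\can(W)=\lim_{D\in\mcB,\ D\subseteq W}F(D).
\]
Restriction gives a map $F\to\mcO^\can$ that is invertible on $\mcB$.

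The sets $D$ in this limit cover $W$ and are closed under binary intersections.
Hence every sheaf $H$ is the right Kan extension of $H|_{\mcB}$, and maps from any
presheaf $E$ to $H$ correspond bijectively to maps $E|_{\mcB}\to H|_{\mcB}$. It
follows that $F\to\mcO^\can$ induces a bijection on maps into every sheaf. Thus
$\mcO_X=\sh F\cong\sh\mcO^\can$, which completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Connection to earlier constructions}\label{sec:connection}

The closest proofs are those of Osmond \cite{Osmond} and Aratake
\cite{Aratake}. Both work over a locally finitely presentable category, and both
treat situations beyond Theorem~\ref{thm:main}: Diers contexts in the first case,
and spectra relative to a base in the second. They specify the topology of
$\spec Y$ in advance, using finitely presented localizations of the objects
$\mcO_Y(U)$. This makes it necessary to relate localizations of the stalks of
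$\mcO_Y$ to localizations of its sections. In \cite{Osmond} this is done by
expressing a local form of a stalk as a colimit over neighbourhoods.

Section~\ref{sec:existence} has no such step. It treats all $Y$ at once, without
first constructing the spectrum of a single object. It never mentions finite
localizations, and the only extension problems it considers involve one
component at a time. A basis appears only in Section~\ref{sec:description}, where
the statement of the theorem asks for it.

Compared with \cite{JPV}, the proof dispenses with the colimits of $\AP$-spaces,
the solution set condition and the adjoint functor theorem. It also avoids
showing that $\Spec K\to\Spec R$ is an open embedding, and avoids constructing
the canonical presheaf as a union of finite localizations and then identifying
that union with a reduction. The topos-theoretic constructions of Cole
\cite{Cole} and Coste \cite{Coste} share with ours the use of a factorization to
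obtain the structure sheaf. They pass through classifying toposes or sites, and
identifying the result with a topological space is a further task.

Several ingredients are known. The set of points is the one used in all the
spatial constructions above. Lemma~\ref{lem:factorization} is the factorization
theorem of Coste \cite{Coste}; our proof is that of Anel
\cite[Theorem~14]{Anel}, which shortens when the generators are epic. The
argument for Lemma~\ref{lem:sheaf} appears in \cite[Section~4.1]{JPV}, and the
idea of recognizing the basis by applying the universal property to a coarser
space is from \cite[Section~6.3]{JPV}. For rings, $F$ is the classical presheaf
of fractions, whose relative form can be found in Ducros
\cite[5.1.23]{Ducros}; on distinguished open sets it is the reduction of
\cite{JPV}. What we have not found in earlier work is the combination of
\eqref{eq:F} with the topology defined by all tests, and the resulting
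computation of the stalks in Lemmas~\ref{lem:square}--\ref{lem:stalk}.

\end{document}
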